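\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\pa}{\partial^{\alpha}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}

\begin{document}

\title[Stratified porous media flow with a free surface]{Global Wellposedness and Decay of Stratified Free Surface Flow in Porous Media, with or without Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible porous media equation in a layer of any dimension, with a free top boundary and a flat bottom. Near a stably stratified equilibrium, Wan and Yang recently constructed global solutions for fixed positive surface tension under a horizontal low-frequency condition. We remove both assumptions. Small perturbations whose density has the equilibrium values on the two boundaries exist globally and decay, uniformly in the surface tension $\sigma\in[0,\sigma_0]$. The limit $\sigma\to0$ holds at the rate $O(\sigma)$ for all time. The proof adapts an idea of L.~Wu for viscous surface waves, namely to work with a minimum count of horizontal derivatives and at most two vertical ones. We combine it with (1) flattening by the level sets of the density, and (2) an energy for the second vertical derivative whose boundary flux is cancelled by the motion of the free surface. The number two cannot be raised: the third vertical derivative generically grows.\\
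\textbf{Keywords:} free surface, porous media, stratification, minimum count, interpolation
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Presentation}
An incompressible fluid of variable density fills the region
\[
\Omega(t)=\{(x,y)\in\Sigma\times\mathbb R:\ -1<y<\eta(t,x)\}
\]
of a porous medium, which is dry above it. Here $d\ge1$, and $\Sigma=\mathbb R^d$ (the infinite case) or $\Sigma=\mathbb T^d$ (the periodic case). After normalizing the physical constants, the density $\rho$, velocity $v$ and pressure $p$ satisfy
\begin{equation}\label{origin}
\left\{\begin{array}{ll}
\p_t\rho+v\cdot\nabla_{x,y}\rho=0&\text{in }\Omega(t),\\
v+\nabla_{x,y}p=-\rho e_y,\quad \dv_{x,y}v=0&\text{in }\Omega(t),\\
\p_t\eta=v\cdot(-\nabla\eta,1),\quad p=-\sigma\kappa(\eta)&\text{on }\{y=\eta\},\\
v\cdot e_y=0&\text{on }\{y=-1\}.
\end{array}\right.
\end{equation}
The constant $\sigma\ge0$ is the surface tension, and $\kappa(\eta)=\dv\big(\nabla\eta/\sqrt{1+|\nabla\eta|^2}\big)$.

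Every profile $\rho=\bar\rho(y)$ gives an equilibrium with $v=0$ and $\eta=0$. We assume that $\bar\rho$ is Lipschitz on $[-1,0]$ and stably stratified:
\begin{equation}\label{stable}
g:=\bar\rho(0)>0,\qquad 0<\gamma_-\le\gamma:=-\bar\rho'\le\gamma_+\quad\text{a.e.}
\end{equation}
The question is whether this equilibrium is stable for all time, in particular when $\sigma=0$.

\subsection{Previous Results}
For constant density, \eqref{origin} is the one-phase Muskat problem. Its local theory, global Lipschitz solutions and zero surface tension limit are treated in \cite{NP}, \cite{DGN} and \cite{FN}, respectively.

For variable density in a fixed domain, asymptotic stability of stratified states was proved by Elgindi \cite{El} in the plane and the torus, and by Castro--C\'ordoba--Lear \cite{CCL} in a periodic channel. Park \cite{Pa} and Bianchini--Jo--Park--Wang \cite{BJPW} improved these results by means of the potential energy. Kiselev--Yao \cite{KY} showed that small scales can nevertheless form.

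With both a free surface and a variable density, local wellposedness is due to Latocca--Nguyen \cite{LN}. The closest work to ours is that of Wan--Yang \cite{WY}. They prove local wellposedness with surface tension and justify the limit $\sigma\to0$ locally in time. For \emph{fixed $\sigma>0$}, and \emph{under a horizontal low-frequency condition}, they also prove global wellposedness with uniform anisotropic energy bounds for small compatible perturbations in a flat strip over $\mathbb R^d$. To our knowledge, global existence was open if either assumption is dropped.

Our method comes from the viscous surface wave problem. Guo--Tice \cite{GT} obtained decay in an infinite layer by interpolating energies with a minimum count of derivatives. Wu \cite{Wu} simplified their argument with a dissipation that contains many horizontal derivatives but at most two vertical ones. Wang \cite{Wa} then removed their low-frequency assumption by anisotropic decay estimates.

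Wu's choice is well suited to \eqref{origin}. For constant $\gamma$, a bulk mode with horizontal frequency $k$ and vertical frequency $j$ is damped at the rate $\gamma|k|^2/(|k|^2+j^2)$. Hence a bound on two vertical derivatives makes two horizontal derivatives decay like $t^{-1}$. We show that this is enough to make the horizontal gradient of the velocity integrable in time, even for $d=1$ and data with no low-frequency condition. We also show that no further vertical derivative can be bounded.

Three other ingredients are borrowed. Isopycnal coordinates and the Montgomery potential are classical in oceanography; see \cite{BD} for a rigorous use. The good unknown is due to Alinhac \cite{Al}; see also \cite{MR,Wa}. Interpolation between potential energy and dissipation was used in fixed domains in \cite{Pa,BJPW}. The main new estimate is Proposition \ref{vertical}.

\subsection{Geometric Formulation}
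Let $\Omega=\Sigma\times(-1,0)$, with top $\Sigma=\{z=0\}$ and bottom $\Sigma_b=\{z=-1\}$. We label each level set of the density by its height at equilibrium:
\begin{equation}\label{map}
\rho\big(t,x,z+\xi(t,x,z)\big)=\bar\rho(z),\qquad \xi|_{\Sigma}=\eta,\qquad \xi|_{\Sigma_b}=0 .
\end{equation}
The map $\Phi(x,z)=(x,z+\xi)$ sends $\Omega$ onto $\Omega(t)$, with Jacobian $J=1+\xi_z$. Split the velocity into its horizontal and vertical parts, and set
\[
V=(u,w)=v\circ\Phi,\qquad N=w-u\cdot\nabla\xi,\qquad \varphi=p\circ\Phi+\bar\rho\,\xi-\int_z^0\bar\rho .
\]
As long as $J>0$, the chain rule turns \eqref{origin} into the evolution equation
\begin{equation}\label{evolution}
\p_t\xi=N\quad\text{in }\Omega,\qquad \xi(0)=\xi_0,
\end{equation}
where at each time $V$ is determined from $\xi$ by
\begin{equation}\label{darcy}
\left\{\begin{array}{ll}
u+w\nabla\xi=-\nabla\varphi,\quad Jw=-\varphi_z-\gamma\xi&\text{in }\Omega,\\
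\dv(Ju)+N_z=0&\text{in }\Omega,\\
\varphi=g\eta-\sigma\kappa(\eta)&\text{on }\Sigma,\\
N=0&\text{on }\Sigma_b .
\end{array}\right.
\end{equation}
Here and below, $\nabla$, $\dv$, $\Delta$ and $\pa$ are horizontal, and $\nb=(\nabla,\p_z)$.

\subsection{Main Theorem}
Let $\nm{f}_k$ be the norm of $L^2(-1,0;H^k(\Sigma))$, and let $|f|_k$ be the $H^k(\Sigma)$ norm of the trace on the top. Fix an integer $m>d/2$ and a number $\sigma_0>0$. The space $X_\sigma$ consists of the functions $\xi$ that vanish on $\Sigma_b$ and have finite norm
\[
\nm{\xi}_{X_\sigma}^2=\nm{\xi}_{m+2}^2+\nm{\xi_{zz}}_m^2+|\eta|_{m+2}^2+\sigma|\eta|_{m+3}^2,\qquad \eta=\xi|_\Sigma .
\]
In the periodic case we also require $\int_\Sigma\xi\,dx=0$ for every $z$.

A \emph{solution} on $[0,T]$ is a pair $\xi\in L^\infty(0,T;X_\sigma)$, $\varphi\in L^\infty(0,T;H^1(\Omega))$ with $\inf J>0$ that satisfies \eqref{evolution} and \eqref{darcy}. We write $\tau=1+t$.

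\begin{theorem}\label{main}
Assume \eqref{stable}. There are $\varepsilon_0,C>0$ such that the following holds for every $\sigma\in[0,\sigma_0]$. If $\varepsilon=\nm{\xi_0}_{X_\sigma}\le\varepsilon_0$, then \eqref{evolution}--\eqref{darcy} has a global solution, which is unique on every $[0,T]$. It satisfies
\begin{multline}\label{mainest}
\sup_{t\ge0}\Big(\nm{\xi}_{X_\sigma}^2+\tau\nm{\nabla\nb\xi}_m^2+\tau^2\big(\nm{\nabla^2\xi}_m^2+|\nabla^2\eta|_m^2+\sigma|\nabla^3\eta|_m^2\big)\Big)\\
+\int_0^\infty\big(\nm{V}_0^2+\tau^2\nm{\nabla^2V}_m^2\big)\,dt\le C\varepsilon^2
\end{multline}
and
\begin{equation}\label{pointwise}
\sup_{t\ge0}\Big(\tau^{1/4}\nm{\xi}_{L^\infty}+\tau^{1/2}\nm{\nabla\xi}_{L^\infty}+\tau^{1/8}\nm{\xi_z}_{L^\infty}\Big)+\int_0^\infty\nm{\nabla V}_{L^\infty}\,dt\le C\varepsilon .
\end{equation}
The constants depend only on $\Sigma$, $m$, $g$, $\gamma_\pm$ and $\sigma_0$.
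\end{theorem}

\begin{remark}\label{data}
The map $\Phi(t)$ is a $C^1$ diffeomorphism, so we obtain a global solution of \eqref{origin}.

For smooth $\bar\rho$ the data can be given in ordinary Sobolev spaces. Suppose that
\[
\vartheta_0(x,z)=\rho_0\big(x,z+(1+z)\eta_0(x)\big)-\bar\rho(z)
\]
vanishes on $\p\Omega$ and is small in $H^{m+2}(\Omega)$. Since $m+2>(d+1)/2+1$, the map $(x,z)\mapsto(x,\bar\rho^{-1}(\bar\rho(z)+\vartheta_0))$ has an inverse $(x,z+\chi)$ with $\nm{\chi}_{H^{m+2}}\le C\nm{\vartheta_0}_{H^{m+2}}$. Then $\xi_0=\chi+(1+z+\chi)\eta_0$. In the infinite case the theorem therefore applies whenever
\[
\nm{\vartheta_0}_{H^{m+2}}+|\eta_0|_{m+2}+\sqrt\sigma\,|\eta_0|_{m+3}
\]
is small. In the periodic case, the mean-zero condition selects the equilibrium that has the same volume below each level set as $\rho_0$.
\end{remark}

\begin{remark}
The condition $\vartheta_0|_{\p\Omega}=0$ is necessary for the conclusion. Both boundaries move with the fluid, so the range of $\rho$ on each of them does not change in time. If $\eta\to0$ and $\rho-\bar\rho(y)\to0$ uniformly, these ranges must be $\{\bar\rho(0)\}$ and $\{\bar\rho(-1)\}$.
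\end{remark}

\begin{theorem}\label{limit}
Let $0<\sigma\le\sigma_0$ and $\varepsilon=\nm{\xi_0}_{X_\sigma}\le\varepsilon_0$. Let $\xi^\sigma$ and $\xi^0$ be the solutions with data $\xi_0$ and surface tensions $\sigma$ and $0$. Then
\[
\sup_{t\ge0}\big(\nm{\xi^\sigma-\xi^0}_0^2+|\eta^\sigma-\eta^0|_0^2\big)+\int_0^\infty\nm{V^\sigma-V^0}_0^2\,dt\le C\varepsilon^2\sigma^2 .
\]
\end{theorem}

\begin{theorem}\label{growth}
In Theorem \ref{main}, suppose also that $\p_z^3\xi_0\in L^2(\Omega)$ and $\p_z^2\xi_0|_{\Sigma_b}\not\equiv0$. Then there is $c>0$, depending on the data, such that
\[
\nm{\p_z^3\xi(t)}_0\ge c\,t^{1/6}\qquad\text{for all large }t .
\]
The left side is understood as $+\infty$ if $\p_z^3\xi(t)\notin L^2$.
\end{theorem}

\begin{remark}
Thus $\xi$ is in general unbounded in $H^s(\Omega)$ for every $s\ge3$. Related boundary layers were found for the Stokes-transport system in \cite{DGL}. We do not claim that the index $m$ or the rates above are optimal. Large data, curved bottoms and degenerate stratifications are not treated.
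\end{remark}

\subsection{Convention and Terminology}
\begin{enumerate}
\item $A\ls B$ means $A\le CB$, where $C$ depends only on the parameters listed in Theorem \ref{main}. In particular $C$ is independent of $\sigma$ and of time.
\item We set $\nm{f}_{\infty,k}=\sup_z\nm{f(\cdot,z)}_{H^k}$ and $\nm{f}_*=\nm{f}_m+\nm{f_z}_m$, so that $\nm{f}_{\infty,m}\ls\nm{f}_*$. For a function on $\Sigma$ we set $[f]=\nm{f}_{L^\infty}+\nm{\nabla f}_{H^{m-1}}$. For a function on $\Omega$ we set $[f]_\infty=\sup_z[f(\cdot,z)]$.
\item $L=g-\sigma\Delta$ and $Q=Q(\eta)=\kappa(\eta)-\Delta\eta$, so that $\varphi=L\eta-\sigma Q$ on $\Sigma$. The inner product of the potential energy is
\[
\ip{f}{h}=\int_\Omega\gamma fh+\int_\Sigma f\,Lh .
\]
\item $[\pa;f,h]=\pa(fh)-f\pa h-h\pa f$.
\item $S_\ell$ is the projection onto horizontal frequencies $|k|\le\ell$, and $X_\sigma^\ell=S_\ell X_\sigma$.
\end{enumerate}

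\subsection{Structure of This Paper}
Section 2 proves uniform estimates for a truncated system. Section 3 compares two solutions, passes to the limit and proves the three theorems. The appendix collects the inequalities that we use.

\section{A Priori Estimates}

\subsection{Preliminaries}

\subsubsection{Elliptic Estimates}
\begin{lemma}\label{elliptic}
There is $\delta_0>0$ such that, if $\nm{\xi}_{X_\sigma}\le\delta_0$, then \eqref{darcy} has a unique solution $\varphi\in H^1(\Omega)$, and
\begin{equation}\label{static}
\nm{\nb\xi}_{\infty,m+1/2}+\nm{\varphi}_{H^1}+\nm{V}_{m+1/2}+\nm{V}_{\infty,m}+\nm{N}_{\infty,m}\ls\nm{\xi}_{X_\sigma}.
\end{equation}
Moreover $w=0$ on $\Sigma_b$, and
\begin{gather}
w_z-\nabla\xi\cdot u_z=-J\dv u,\qquad u_z+w_z\nabla\xi=J\nabla w+\gamma\nabla\xi,\label{divcurl}\\
N_{zz}=-\dv(\xi_{zz}u)-\dv(Ju_z).\label{Nzz}
\end{gather}
For a.e.\ $z$ and $0\le k\le m+1/2$,
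\begin{equation}\label{Vz}
\nm{V_z(\cdot,z)}_{H^k}\ls\nm{\nabla V(\cdot,z)}_{H^k}+\nm{\nabla\xi(\cdot,z)}_{H^k}.
\end{equation}
If $\xi\in X^\ell_\sigma$, then $V$, $V_z$ and $\nb\varphi$ have all horizontal derivatives in $L^2$. The map $\xi\mapsto S_\ell N$ is Lipschitz from the ball of radius $\delta_0$ in $X_\sigma^\ell$ to $X_\sigma^\ell$.
\end{lemma}

\begin{proof}
Step 1: Solvability. The bound on $\nb\xi$ follows from Lemma \ref{trace}. The first line of \eqref{darcy} gives
\[
(Ju,N)=-(I+M)(\nb\varphi+\gamma\xi e_z),
\]
where $M$ is a smooth function of $\nb\xi$ that vanishes at $0$. Hence $\nm{M}_{\infty,m+1/2}\ls\delta_0$.

Consider the flat problem $\nb\cdot(\nb\psi+f)=0$, with $\psi=h$ on $\Sigma$ and zero flux on $\Sigma_b$. It is solved by the Lax--Milgram theorem and commutes with horizontal Fourier multipliers. Therefore $\nm{\psi}_k+\nm{\nb\psi}_k\ls\nm{f}_k+|h|_{k+1/2}$. Since $H^{m+1/2}(\Sigma)$ is an algebra and $|g\eta-\sigma\kappa(\eta)|_{m+1}\ls\nm{\xi}_{X_\sigma}$, a Neumann series gives $\varphi$ and the bound on $\nm{V}_{m+1/2}$. Uniqueness in $H^1$ follows from the case $k=0$.

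Step 2: Vertical derivatives. Put $P=u+w\nabla\xi$. By \eqref{darcy},
\[
N_z=-\dv(Ju),\qquad P_z=\nabla(Jw)+\gamma\nabla\xi,
\]
and both belong to $L^2H^{m-1/2}$. Since $w=(N+P\cdot\nabla\xi)/(1+|\nabla\xi|^2)$ and $u=P-w\nabla\xi$, so does $V_z$. Expanding the two identities gives \eqref{divcurl}, and differentiating the first gives \eqref{Nzz}. Solving \eqref{divcurl} for $V_z$ gives \eqref{Vz}. The remaining bounds in \eqref{static} follow from Lemma \ref{trace}. On $\Sigma_b$ we have $\xi=0$, so $w=N=0$.

Step 3: Truncated profiles. For $\xi\in X^\ell_\sigma$, all horizontal derivatives of $M$ are bounded. Difference quotients and \eqref{divcurl} give the stated regularity. The Neumann series depends smoothly on $\xi$, so $N$, $Ju$ and $\xi_{zz}u+Ju_z$ are Lipschitz functions of $\xi$ with values in $L^2(\Omega)$. On $X^\ell_\sigma$ the norm is equivalent to that of $H^2(-1,0;L^2)$, so \eqref{Nzz} gives the last claim. In the periodic case, $N=-\dv\int_{-1}^zJu$ has mean zero.
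\end{proof}

\subsubsection{Geometric Structure Form}
The next lemma will be applied to $\xi$, to its horizontal derivatives, and to the difference of two solutions. Call a field $A=(U,\mathcal N)\in L^2(\Omega)$ \emph{admissible} if it is divergence free and has zero flux on $\Sigma_b$. Then $\mathcal N|_\Sigma\in H^{-1/2}$, and
\begin{equation}\label{green}
\int_\Sigma\mathcal Nf=\int_\Omega A\cdot\nb f\qquad\text{for all }f\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{structure}
Let $A=(U,\mathcal N)$ be admissible and $Y\in L^2(\Omega)$. Let $\theta,\psi\in H^1(\Omega)$, with $\theta=0$ on $\Sigma_b$ and $L\theta\in H^{1/2}(\Sigma)$. Suppose that
\begin{equation}\label{hyp}
\nm{A-Y}_0+\nm{\nb\psi+\gamma\theta e_z+Y}_0\ls\delta\nm{Y}_0+R,\qquad \psi=L\theta+B\ \text{ on }\Sigma .
\end{equation}
If $\delta$ is small, then
\begin{align}
\ip{\mathcal N}{\theta}&\le-\tfrac12\nm{Y}_0^2+C\big(R^2+|B|_{1/2}^2\big),\label{Sa}\\
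|L\theta|_{1/2}&\ls\ip\theta\theta^{1/2}+\nm{Y}_0+R+|B|_{1/2}.\label{Sb}
\end{align}
If in addition $\theta=\p_j\theta'$ for a horizontal direction $j$, with $\theta'_z\in L^2$, then
\begin{equation}\label{Sc}
\ip\theta\theta\ls(\nm{Y}_0+R)(\nm{\theta}_0+\nm{\theta'_z}_0)+|B|_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{green},
\[
\ip{\mathcal N}{\theta}=\int_\Omega A\cdot(\nb\psi+\gamma\theta e_z)-\int_\Sigma\mathcal NB .
\]
Extending $B$ to $H^1(\Omega)$ and using \eqref{green} again, we bound the last term by $C\nm{A}_0|B|_{1/2}$. Now \eqref{Sa} follows from \eqref{hyp} and Cauchy's inequality.

For \eqref{Sb}, we have $|S_1L\theta|_{1/2}\ls|\theta|_0$. By Lemma \ref{trace}, $|(1-S_1)L\theta|_{1/2}\ls\nm{\nb\psi}_0+|B|_{1/2}$, and \eqref{hyp} bounds $\nb\psi$.

Finally, $\int_\Sigma\psi\theta=\int_\Omega(\psi_z\theta+\psi\theta_z)$ because $\theta=0$ on $\Sigma_b$. Hence
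\[
\ip\theta\theta=\int_\Omega(\psi_z+\gamma\theta)\theta-\int_\Omega\p_j\psi\,\theta'_z-\int_\Sigma B\theta,
\]
which gives \eqref{Sc}.
\end{proof}

\subsection{Definition of Energy and Dissipation}
In the rest of this section, $\xi\in C^1([0,T];X_\sigma^\ell)$ solves the truncated equation
\begin{equation}\label{trunc}
\p_t\xi=S_\ell N,\qquad\xi(0)=S_\ell\xi_0,
\end{equation}
where $N$ is given by the exact system \eqref{darcy}. No constant will depend on $\ell$ or $T$. We only pair \eqref{trunc} with functions in the range of $S_\ell$, with weights depending on $z$ alone. Hence $S_\ell$ drops out of every energy identity.

The horizontal energies and dissipations, without minimum count and with $2$-minimum count, are
\[
E_0=\ip\xi\xi,\qquad D_0=\nm{V}_0^2,\qquad
E_2=\sum_{2\le|\alpha|\le m+2}\ip{\pa\xi}{\pa\xi},\qquad D_2=\sum_{2\le|\alpha|\le m+2}\nm{\pa V}_0^2 .
\]
With $\zeta=\xi_{zz}+\Delta\xi$, the vertical energy and dissipation are
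\[
F=\sum_{|\alpha|\le m}\Big(\int_\Omega\frac{|\pa\zeta|^2}{\gamma}+\int_\Sigma\pa\xi_z\,L^{-1}\pa\xi_z\Big),\qquad
G=\sum_{|\alpha|\le m}\nm{\pa\nabla\nb\xi}_0^2 .
\]
By Lemma \ref{trace}, $\ce=E_0+E_2+F$ is equivalent to $\nm{\xi}_{X_\sigma}^2$, uniformly in $\sigma$. We also need
\[
W=\nm{\nabla V}_*^2,\qquad K=[\nabla V]_\infty,\qquad n=|\nabla\eta|_{m+1}.
\]
The total energy is
\begin{equation}\label{total}
\cg(T)=\sup_{[0,T]}\big(\ce+\tau^2E_2\big)+\int_0^T\big(D_0+G+\tau E_2+\tau^2D_2\big)\,dt .
\end{equation}
From now on we set $\delta^2=\cg(T)$ and assume that $\delta$ is small. Time integrals are over $[0,T]$.

\subsection{Interpolation Estimates}
\begin{lemma}\label{interp1}
At each time,
\begin{gather}
\nm{\nabla\xi}_{\infty,m}^2\ls G\ls E_2+(\ce E_2)^{1/2},\qquad n^2\ls G+E_2,\label{I1}\\
\nm{\nb V}_{\infty,m}^2+|w|_m^2\ls W+G,\qquad K^2\ls W,\qquad K\ls W^{3/8}D_2^{1/8},\label{I2}\\
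W\ls(D_0D_2)^{1/2}+D_2+E_2.\label{I3}
\end{gather}
The bounds \eqref{I1} and \eqref{I2} hold for every $\xi$ with $\nm{\xi}_{X_\sigma}\le\delta_0$.
\end{lemma}

\begin{proof}
Since $\xi$ and $w$ vanish on $\Sigma_b$, we have $\nm{\nabla\xi}_{\infty,m}\le\nm{\nabla\xi_z}_m$ and $|w|_m\le\nm{w_z}_m$. Then \eqref{I1} follows from \eqref{mixed}, and \eqref{I2} follows from \eqref{Vz} and Lemma \ref{agmon}.

For \eqref{I3}, apply a horizontal derivative to \eqref{divcurl} and solve for $\nabla V_z$. This gives
\begin{align*}
\nm{\nabla V_z}_m&\ls\nm{\nabla^2V}_m+\nm{\nabla^2\xi}_m+\nm{\nabla\xi_z}_m\nm{\nabla V}_{\infty,m}+\nm{\nabla^2\xi}_m\nm{V_z}_{\infty,m}\\
&\ls D_2^{1/2}+E_2^{1/2}+\delta W^{1/2}.
\end{align*}
Also $\nm{\nabla V}_m^2\ls(D_0D_2)^{1/2}+D_2$. We add the two bounds and absorb $\delta^2W$.
\end{proof}

\begin{lemma}\label{interp2}
We have
\begin{gather}
G+n^2\ls\delta^2\tau^{-1},\qquad[\xi_z]_\infty\ls\delta\tau^{-1/8},\label{T1}\\
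\int\big(\tau W+n^2+|w|_m^2\big)\,dt\ls\delta^2,\qquad\int K\,dt\ls\delta.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{T1} follows from \eqref{I1}. By Lemma \ref{agmon}, $[\xi_z]_\infty\ls\ce^{3/8}G^{1/8}$, which gives the second. The first bound in \eqref{T2} follows from \eqref{I1}--\eqref{I3} and the Cauchy--Schwarz inequality in time. Finally,
\[
\tau^{5/4}K^2\ls(\tau W)^{3/4}(\tau^2D_2)^{1/4}.
\]
The right side has integral $\ls\delta^2$, and $\tau^{-5/4}$ is integrable. Hence $\int K\,dt\ls\delta$.
\end{proof}

\subsection{Nonlinear Estimates}
For $2\le|\alpha|\le m+2$ we introduce the good unknowns
\[
U^\alpha=\pa(Ju)-(u\,\pa\xi)_z,\qquad N^\alpha=\pa N+\dv(u\,\pa\xi),\qquad\varphi^\alpha=\pa\varphi+w\,\pa\xi .
\]
The field $(U^\alpha,N^\alpha)$ is admissible. When we expand \eqref{darcy}, all terms containing $\nb\pa\xi$ cancel:
\begin{align*}
U^\alpha&=J\pa u-u_z\pa\xi+[\pa;\xi_z,u],\\
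N^\alpha&=\pa w-\nabla\xi\cdot\pa u+\pa\xi\dv u-[\pa;\p_j\xi,u_j],\\
\nabla\varphi^\alpha&=-\pa u-\nabla\xi\,\pa w+\pa\xi\,\nabla w-[\pa;\nabla\xi,w],\\
\varphi^\alpha_z+\gamma\pa\xi&=-J\pa w+w_z\pa\xi-[\pa;\xi_z,w].
\end{align*}
On $\Sigma$ we have $\varphi^\alpha=L\pa\eta+B^\alpha$, where $B^\alpha=w\,\pa\eta-\sigma\pa Q$. Define, with sums over $2\le|\alpha|\le m+2$,
\[
R=\sum\big(\nm{\pa\xi\,\nb V}_0+\nm{[\pa;\nb\xi,V]}_0\big),\qquad\mathcal B=\sum|B^\alpha|_{1/2},\qquad Z=\sum|L\pa\eta|_{1/2}.
\]
Then \eqref{hyp} holds with
\begin{equation}\label{choice}
A=(U^\alpha,N^\alpha),\quad Y=\pa V,\quad\theta=\pa\xi,\quad\psi=\varphi^\alpha,\quad B=B^\alpha .
\end{equation}

\begin{lemma}\label{nonlinear}
We have $\int\tau^2(R^2+\mathcal B^2)\,dt\ls\delta^4$ and $\int\tau Z^2\,dt\ls\delta^2$.
\end{lemma}

\begin{proof}
Each term of $[\pa;\nb\xi,V]$ has the form $\p^\beta(\nabla\nb\xi)\,\p^{\beta'}(\nabla V)$ with $|\beta|+|\beta'|\le m$. By Lemma \ref{product} and \eqref{I2},
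\[
R^2\ls GW+\nm{\nabla^2\xi}_m^2(W+G)\ls G(W+E_2)\ls\delta^2\tau^{-1}(W+E_2).
\]
So \eqref{T2} gives $\int\tau^2R^2\,dt\ls\delta^4$.

Next, $|\pa\eta|_{1/2}+\sigma|\nabla^2\eta|_{m+5/2}\ls Z$. Lemmas \ref{product} and \ref{curvature} give
\[
\mathcal B\ls(|w|_m+n^2)Z,
\]
and $|w|_m+n^2\ls\delta$ by \eqref{static}. We may therefore absorb $\mathcal B$ in \eqref{Sb} and obtain
\[
Z^2\ls E_2+D_2+R^2 .
\]
This proves the bound on $Z$. It also gives
\[
\int\tau^2\mathcal B^2\,dt\ls\sup_{[0,T]}(\tau^2E_2)\int(|w|_m^2+n^4)\,dt+\delta^2\int\tau^2(D_2+R^2)\,dt\ls\delta^4.\qedhere
\]
\end{proof}

\subsection{Energy Estimates}

\subsubsection{Estimates of Horizontal Derivatives}
\begin{proposition}\label{horizontal}
We have
\begin{align}
\sup_{[0,T]}E_0+\int D_0\,dt&\ls\ce(0)+\delta^3,\label{H0}\\
\sup_{[0,T]}\tau^2E_2+\int\tau^2D_2\,dt&\ls\ce(0)+\int\tau E_2\,dt+\delta^3.\label{H2}
\end{align}
\end{proposition}

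\begin{proof}
Apply \eqref{Sa} with $A=(Ju,N)$, $Y=V$, $\theta=\xi$, $\psi=\varphi$, $R=0$ and $B=-\sigma Q$. By Lemma \ref{curvature},
\[
E_0'+D_0\ls|Q|_{1/2}^2\ls n^6 ,
\]
and \eqref{H0} follows from Lemma \ref{interp2}.

For the higher derivatives we write
\[
\tfrac12E_2'=\sum_{2\le|\alpha|\le m+2}\Big(\ip{N^\alpha}{\pa\xi}-\ip{\dv(u\,\pa\xi)}{\pa\xi}\Big).
\]
We bound the first term by \eqref{Sa} with the choice \eqref{choice}, and the second by Lemma \ref{transport}. The result is
\[
E_2'+D_2\ls R^2+\mathcal B^2+KE_2^{1/2}\big(E_2^{1/2}+Z\big).
\]
Multiply by $\tau^2$ and integrate. Since $\tau E_2^{1/2}\le\delta$ and $K^2\ls W$, the last term contributes at most
\[
C\delta\Big(\int\tau W\,dt\Big)^{1/2}\Big(\int\tau(E_2+Z^2)\,dt\Big)^{1/2}\ls\delta^3 .
\]
Lemma \ref{nonlinear} handles the other two terms.
\end{proof}

\subsubsection{Estimates of Vertical Derivatives}
\begin{proposition}\label{vertical}
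We have $\sup_{[0,T]}F+\int G\,dt\ls\ce(0)+\delta^3$.
\end{proposition}

\begin{proof}
Step 1: The equation for $\zeta$. Insert $u_z=\gamma\nabla\xi+J\nabla w-w_z\nabla\xi$ into \eqref{Nzz}, and add $\Delta N=\Delta w-\Delta(u\cdot\nabla\xi)$. The linear terms $\Delta w$ cancel, and
\begin{equation}\label{zeta}
N_{zz}+\Delta N=-\gamma\Delta\xi-u\cdot\nabla\zeta+f,
\end{equation}
where
\begin{align*}
f={}&-\xi_{zz}\dv u-\gamma\xi_z\Delta\xi-(J^2-1)\Delta w\\
&-\gamma\nabla\xi_z\cdot\nabla\xi-2J\nabla\xi_z\cdot\nabla w+\dv(Jw_z\nabla\xi)-2\p_ju\cdot\nabla\p_j\xi-\Delta u\cdot\nabla\xi .
\end{align*}
By Lemma \ref{product} and \eqref{T1}, the three terms in the first line are bounded in $\nm{\cdot}_m$ by constant multiples of
\[
\delta K,\qquad\delta\tau^{-1/8}E_2^{1/2},\qquad\delta D_2^{1/2}.
\]
In the second line we expand
\[
\dv(Jw_z\nabla\xi)=w_z\nabla\xi_z\cdot\nabla\xi+J\nabla w_z\cdot\nabla\xi+Jw_z\Delta\xi .
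\]
In each product we put one of the factors $\nabla\nb\xi$, $\nabla w_z$, $\Delta u$ in $\nm{\cdot}_m$, and the others in $\nm{\cdot}_{\infty,m}$. By \eqref{I1} and \eqref{I2}, the second line is bounded by $C(G+W+D_2)$. Since
\[
\int\tau^{-1/8}E_2^{1/2}dt\le\Big(\int\tau^{-5/4}dt\Big)^{1/2}\Big(\int\tau E_2\,dt\Big)^{1/2}\ls\delta,\qquad\int D_2^{1/2}dt\ls\delta,
\]
Lemma \ref{interp2} yields
\begin{equation}\label{fL1}
\int\nm{f}_m\,dt\ls\delta^2 .
\end{equation}

Step 2: The bulk energy. Let $|\alpha|\le m$. Apply $\pa$ to \eqref{zeta} and pair with $\gamma^{-1}\pa\zeta$. Since $\xi=0$ on $\Sigma_b$,
\[
-\int_\Omega\pa\Delta\xi\,\pa\zeta=-\nm{\pa\nabla\nb\xi}_0^2+\int_\Sigma\pa\nabla\eta\cdot\pa\nabla\xi_z .
\]
The weight $\gamma$ does not depend on $x$. So a horizontal integration by parts and Lemma \ref{product} bound the transport term by $CK\nm{\zeta}_m^2$. Thus
\begin{equation}\label{bulk}
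\frac12\frac{d}{dt}\int_\Omega\frac{|\pa\zeta|^2}{\gamma}+\nm{\pa\nabla\nb\xi}_0^2\le\int_\Sigma\pa\nabla\eta\cdot\pa\nabla\xi_z+C\big(\delta^2K+\delta\nm{f}_m\big).
\end{equation}

Step 3: The surface energy. The boundary term in \eqref{bulk} is not controlled by the dissipation, so we cancel it. On $\Sigma$ we have $u=-\nabla L\eta+\sigma\nabla Q-w\nabla\eta$. Therefore
\[
N_z=-\dv(Ju)=\Delta L\eta-\dv(\xi_zu)+\dv(w\nabla\eta)-\sigma\Delta Q\qquad\text{on }\Sigma .
\]
Apply $\pa$ and pair with $h=L^{-1}\pa\xi_z|_\Sigma$. We have $|h|_0+|Lh|_0+\sigma|\Delta h|_0\ls|\xi_z|_m\ls\delta$. The linear term gives exactly $-\int_\Sigma\pa\nabla\eta\cdot\pa\nabla\xi_z$.

For the second term,
\[
\pa\dv(\xi_zu)=\dv(u\,Lh)+\text{terms }\p^\beta(\nabla u)\,\p^{\beta'}\xi_z\ \text{ with }|\beta|+|\beta'|\le m .
\]
By Lemmas \ref{transport} and \ref{product}, it contributes at most $C\delta^2K$. The third term contributes at most
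\[
C\delta(|\nabla w|_m+|w|_m)\,n\ls\delta(W+G+n^2).
\]
The fourth contributes at most $\sigma|\Delta h|_0|Q|_m\ls\delta n^3$. Hence
\begin{equation}\label{surface}
\frac12\frac{d}{dt}\int_\Sigma\pa\xi_z\,L^{-1}\pa\xi_z\le-\int_\Sigma\pa\nabla\eta\cdot\pa\nabla\xi_z+C\big(\delta^2K+\delta(W+G+n^2)\big).
\end{equation}

Step 4: Synthesis. Add \eqref{bulk} and \eqref{surface}; the boundary terms cancel. Sum over $\alpha$ and integrate in time. By \eqref{fL1} and \eqref{T2}, the right side contributes $O(\delta^3)$.
\end{proof}

\subsection{Comparison Estimates}
It remains to control the term $\int\tau E_2\,dt$ in \eqref{H2}.

\begin{proposition}\label{comparison}
We have
\[
\int\tau E_2\,dt\ls\Big(\int\tau^2D_2\,dt+\delta^4\Big)^{1/2}\Big(\int G\,dt\Big)^{1/2}+\delta^4 .
\]
\end{proposition}

\begin{proof}
For $2\le|\alpha|\le m+2$, write $\pa=\p_j\p^\beta$ with $1\le|\beta|\le m+1$. Then $\nm{\pa\xi}_0+\nm{\p^\beta\xi_z}_0\ls G^{1/2}$. So \eqref{Sc}, with the choice \eqref{choice} and $\theta'=\p^\beta\xi$, gives
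\[
E_2\ls(D_2+R^2)^{1/2}G^{1/2}+\mathcal B^2 .
\]
Multiply by $\tau$, integrate, and use Lemma \ref{nonlinear}.
\end{proof}

\subsection{Synthesis}
\begin{theorem}\label{apriori}
There is $\delta_1>0$ such that every solution of \eqref{trunc} with $\cg(T)\le\delta_1^2$ satisfies
\[
\cg(T)\ls\nm{\xi_0}_{X_\sigma}^2+\cg(T)^{3/2}.
\]
\end{theorem}

\begin{proof}
Insert Proposition \ref{comparison} into \eqref{H2} and use Cauchy's inequality. This gives
\[
\sup_{[0,T]}\tau^2E_2+\int(\tau^2D_2+\tau E_2)\,dt\ls\ce(0)+\int G\,dt+\delta^3 .
\]
Proposition \ref{vertical} and \eqref{H0} bound $\int G\,dt$ and the remaining parts of \eqref{total}.
\end{proof}

\section{Global Wellposedness and Long Time Behavior}

\subsection{Estimates of Differences}
\begin{lemma}\label{difference}
Let $\xi\in X_\sigma$ and $\tilde\xi\in X_{\tilde\sigma}$. Let $\varphi,\tilde\varphi\in H^1(\Omega)$ solve the corresponding systems \eqref{darcy}. Suppose that $W<\infty$ and $\nm{\xi}_{X_\sigma}+\nm{\nb\tilde\xi}_{L^\infty}\ls\delta$ with $\delta$ small. If $\sigma>0$, suppose also that $\tilde n\ls\delta$. Put $\theta=\tilde\xi-\xi$, and define $L$ and $\ip{\cdot}{\cdot}$ with $\sigma$. Then
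\[
\ip{\tilde N-N}{\theta}+\tfrac14\nm{\tilde V-V}_0^2\le C\Lambda\ip\theta\theta+C(\tilde\sigma-\sigma)^2|\kappa(\tilde\eta)|_{1/2}^2,
\]
where $\Lambda=K+W+G+n^2+\tilde n^2$.
\end{lemma}

\begin{proof}
Let $Y=(u',w')=\tilde V-V$, and set
\[
U=\tilde J\tilde u-Ju-(u\theta)_z,\qquad\mathcal N=\tilde N-N+\dv(u\theta),\qquad\psi=\tilde\varphi-\varphi+w\theta .
\]
The field $(U,\mathcal N)$ is admissible, and
\begin{align*}
U&=\tilde Ju'-\theta u_z,&\mathcal N&=w'-u'\cdot\nabla\tilde\xi+\theta\dv u,\\
\nabla\psi&=-u'-w'\nabla\tilde\xi+\theta\nabla w,&\psi_z+\gamma\theta&=-\tilde Jw'+\theta w_z .
\end{align*}
By \eqref{I2}, hypothesis \eqref{hyp} holds with $R^2=(W+G)\ip\theta\theta$ and
\[
B=w\theta-\sigma\big(Q(\tilde\eta)-Q(\eta)\big)-(\tilde\sigma-\sigma)\kappa(\tilde\eta).
\]
Put $e=|\tilde\sigma-\sigma|\,|\kappa(\tilde\eta)|_{1/2}$. Put $b=|w|_m$ if $\sigma=0$, and $b=|w|_m+n^2+\tilde n^2$ otherwise. Then $b\ls\delta$ and $b^2\ls\Lambda$. Lemmas \ref{product} and \ref{curvature} give $|B|_{1/2}\ls b|L\theta|_{1/2}+e$. So \eqref{Sb} yields
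\[
|L\theta|_{1/2}\ls\ip\theta\theta^{1/2}+\nm{Y}_0+R+e,\qquad|B|_{1/2}^2\ls\delta^2\nm{Y}_0^2+\Lambda\ip\theta\theta+e^2 .
\]
By Lemma \ref{transport} and $K^2\ls W$,
\[
|\ip{\dv(u\theta)}{\theta}|\ls K\ip\theta\theta^{1/2}\big(\ip\theta\theta^{1/2}+|L\theta|_{1/2}\big),
\]
and this is at most $\frac18\nm{Y}_0^2+C\Lambda\ip\theta\theta+Ce^2$. We conclude with \eqref{Sa}.
\end{proof}

\subsection{Global Wellposedness}
\begin{proof}[Proof of Theorem \ref{main}]
Step 1: Approximate solutions. By Lemma \ref{elliptic}, \eqref{trunc} is an ordinary differential equation in $X^\ell_\sigma$. Its solution $\xi^\ell$ exists as long as it stays in the ball of radius $\delta_0$. The function $\cg$ is continuous and $\cg(0)\ls\varepsilon^2$. For small $\varepsilon_0$, Theorem \ref{apriori} and a continuity argument show that $\xi^\ell$ is global, with
\begin{equation}\label{uniform}
\cg(\infty)\ls\varepsilon^2,\qquad\int_0^\infty(K+\tau W+n^2)\,dt\ls\varepsilon,
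\end{equation}
uniformly in $\ell$ and $\sigma$. The second bound comes from \eqref{T2}.

Step 2: Convergence. Let $\ell'>\ell$ and $\theta=\xi^{\ell'}-\xi^\ell$. By \eqref{static} and $m\ge1$,
\[
\nm{(1-S_\ell)N^\ell}_0+|(1-S_\ell)N^\ell|_0\ls\varepsilon/\ell,
\]
and likewise for $\ell'$. Also $\nm{\theta}_0+|L\theta|_0\ls\varepsilon$. Lemma \ref{difference} gives
\[
\frac{d}{dt}\ip\theta\theta+\frac12\nm{V^{\ell'}-V^\ell}_0^2\ls\Lambda\ip\theta\theta+\frac{\varepsilon^2}{\ell},\qquad\int_0^\infty\Lambda\,dt\ls\varepsilon .
\]
By Gronwall's inequality, on each $[0,T]$ the functions $\xi^\ell$ and $\eta^\ell$ converge in $L^2$ uniformly in time, and $V^\ell$ converges in $L^2((0,T)\times\Omega)$.

Interpolating with the bound in $X_\sigma$, we find that $\nb\xi^\ell$ converges uniformly on $[0,T]\times\Omega$, and that $\eta^\ell$ converges in $C([0,T];H^{m+1})$. The potentials $\varphi^\ell$ are bounded in $L^\infty(0,T;H^1)$. So we can pass to the limit in \eqref{trunc} and \eqref{darcy}, and the limit is a solution.

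By lower semicontinuity the limit satisfies $\cg(\infty)+\int_0^\infty\tau W\,dt\ls\varepsilon^2$. Then \eqref{I1} and \eqref{I2} give \eqref{T1} and \eqref{T2} for the limit, with $\delta\ls\varepsilon$. This proves \eqref{mainest} and \eqref{pointwise}, except for the bound on $\nm{\xi}_{L^\infty}$. For that bound, Lemma \ref{agmon} gives
\[
\nm{\xi}_{L^\infty}\ls\nm{\xi}_{\infty,m}^{1/2}\nm{\nabla\xi}_{\infty,m}^{1/2}\ls\varepsilon\tau^{-1/4}.
\]

Step 3: Uniqueness. Let $\tilde\xi$ be any solution on $[0,T]$ with the same data, and let $\theta=\tilde\xi-\xi$. Then $\p_t\theta$ is bounded in $L^2(\Omega)$ and its trace is bounded in $H^{-1/2}(\Sigma)$, while $L\theta$ is bounded in $H^{1/2}(\Sigma)$. Hence $\ip\theta\theta$ is absolutely continuous, with derivative $2\ip{\tilde N-N}{\theta}$.

By the interpolation in Step 2, $\nb\tilde\xi$ is continuous in time with values in $L^\infty$. If $\sigma>0$, then $\tilde\eta$ is also continuous with values in $H^{m+2}$. So the hypotheses of Lemma \ref{difference} hold for a short time after any time at which $\theta=0$. Since $\Lambda\in L^1(0,T)$, Gronwall's inequality shows that $\theta$ vanishes on that interval. By continuity, $\theta=0$ on $[0,T]$.
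\end{proof}

\subsection{Zero Surface Tension Limit}
\begin{proof}[Proof of Theorem \ref{limit}]
Apply Lemma \ref{difference} with $\xi=\xi^0$ and $\tilde\xi=\xi^\sigma$. Then $\ip\theta\theta$ is equivalent to $\nm{\theta}_0^2+|\theta|_0^2$, and $\int_0^\infty\Lambda\,dt\ls\varepsilon$. By Lemma \ref{curvature} and \eqref{uniform},
\[
\int_0^\infty|\kappa(\eta^\sigma)|_{1/2}^2\,dt\ls\int_0^\infty|\nabla^2\eta^\sigma|_m^2\,dt\ls\varepsilon^2 .
\]
Gronwall's inequality on $[0,\infty)$ finishes the proof.
\end{proof}

\subsection{Growth of the Third Vertical Derivative}
\begin{proof}[Proof of Theorem \ref{growth}]
Let $q=4d/(2d-1)$. By the Sobolev inequality, $\nm{f}_{L^q(\Sigma)}\ls\nm{\,|\nabla|^{1/4}f}_{L^2(\Sigma)}$, for $f$ of mean zero in the periodic case. Fix a time $t$ with $\p_z^3\xi(t)\in L^2$.

Step 1: The trace of $\xi_{zz}$ does not decay. By \eqref{Nzz}, for a.e.\ $z$,
\[
\p_t\xi_{zz}+\dv(u\,\xi_{zz})=-\dv(Ju_z).
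\]
Since $\int_0^\infty K\,dt\ls\varepsilon$, integration along characteristics gives
\begin{equation}\label{layer}
\nm{\xi_{zz}(0,\cdot,z)}_{L^q}\ls\nm{\xi_{zz}(t,\cdot,z)}_{L^q}+\int_0^t\nm{\dv(Ju_z)(t',\cdot,z)}_{L^q}\,dt' .
\end{equation}
By \eqref{divcurl} and \eqref{Vz}, on each level $z$,
\[
\nm{\dv(Ju_z)}_{L^q}\ls\nm{Ju_z}_{H^{m+1/2}}\ls\nm{\nabla w}_{H^{m+1/2}}+\big(1+\nm{\nabla V}_{H^{m+1/2}}\big)\nm{\nabla\xi}_{H^{m+1/2}} .
\]
By Lemma \ref{trace}, for a.e.\ $t'$ the functions $\nabla V$ and $\nabla\xi$ are continuous in $z$ with values in $H^{m+1/2}$. Their norms are bounded by $C(W+D_2)^{1/2}$ and $C\varepsilon$. Both $\nabla w$ and $\nabla\xi$ vanish on $\Sigma_b$. By dominated convergence, the integral in \eqref{layer} tends to $0$ as $z\to-1$.

Lemma \ref{trace} also shows that $\xi_{zz}(0)$ and $\xi_{zz}(t)$ are continuous in $z$ with values in $H^{1/2}\subset L^q$. Therefore
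\[
0<c_0:=\nm{\xi_{zz}(0)}_{L^q(\Sigma_b)}\ls\nm{\xi_{zz}(t)}_{L^q(\Sigma_b)} .
\]

Step 2: Interpolation. On $(-1,0)$ we have $|f'(-1)|\ls\nm{f}_{L^2}^{1/4}\nm{f}_{H^2}^{3/4}$. Apply this to each horizontal Fourier mode of $\xi_z(t)$, and use H\"older's inequality in the frequency. With \eqref{mainest} we obtain
\[
c_0\ls\nm{\,|\nabla|^{1/4}\xi_{zz}(t)}_{L^2(\Sigma_b)}\ls\nm{\nabla\xi_z}_0^{1/4}\big(\varepsilon+\nm{\p_z^3\xi}_0\big)^{3/4}\ls\tau^{-1/8}\big(\varepsilon+\nm{\p_z^3\xi}_0\big)^{3/4}.
\]
This is the claim.
\end{proof}

\appendix
\section{Analytic Tools}

\subsection{Products in Sobolev Space}
We use three standard facts; see \cite[Chapter 2]{BCD}. First, $\nm{fh}_{H^k}\ls\nm{f}_{H^r}\nm{h}_{H^k}$ for $r>d/2$ and $0\le k\le r$. Second, $\nm{fh}_{H^k}\ls\nm{f}_{L^\infty}\nm{h}_{H^k}+\nm{h}_{L^\infty}\nm{f}_{H^k}$ for $k\ge0$. Third, $\nm{b(f)}_{H^k}\ls\nm{f}_{H^k}$ when $b$ is smooth, $b(0)=0$ and $\nm{f}_{L^\infty}\ls1$.

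\begin{lemma}\label{product}
On $\Sigma$ we have $[f]\ls\nm{f}_{H^m}$ and $\nm{fh}_{H^{1/2}}\ls\nm{f}_{H^m}\nm{h}_{H^{1/2}}$. For $|\beta|+|\beta'|\le m$,
\[
\nm{\p^\beta f\,\p^{\beta'}h}_{L^2}\ls[f]\,\nm{h}_{H^m}.
\]
\end{lemma}

\begin{proof}
Only the last bound needs proof. Split $f=f_1+f_2$ with a smooth cutoff at frequency one. Then $\nm{f_1}_{W^{m,\infty}}\ls\nm{f}_{L^\infty}$ and $\nm{f_2}_{H^m}\ls\nm{\nabla f}_{H^{m-1}}$. The bound is immediate for $f_1$. For $f_2$ it follows from the Gagliardo--Nirenberg inequality, since $m>d/2$.
\end{proof}

\begin{lemma}\label{curvature}
If $n,\tilde n\ls1$, then
\begin{gather*}
|Q|_m\ls n^2|\nabla^2\eta|_m,\qquad|Q|_{m+5/2}\ls n^2|\nabla^2\eta|_{m+5/2},\\
|Q(\tilde\eta)-Q(\eta)|_{1/2}\ls(n^2+\tilde n^2)|\tilde\eta-\eta|_{5/2}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $Q=\dv a(\nabla\eta)=b(\nabla\eta):\nabla^2\eta$, where $a$ is smooth and $b=a'$ vanishes to second order at $0$. Thus $|b(\nabla\eta)|_k\ls n|\nabla\eta|_k$, which gives the first bound. With $k=m+5/2$,
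\[
|Q|_k\ls n^2|\nabla^2\eta|_k+n\big(n+|\nabla^2\eta|_k\big)\nm{\nabla^2\eta}_{L^\infty}.
\]
The second bound follows because $\nm{\nabla^2\eta}_{L^\infty}\ls\min(n,|\nabla^2\eta|_k)$. For the third, write $a(\nabla\tilde\eta)-a(\nabla\eta)=\tilde b\,\nabla(\tilde\eta-\eta)$. Then $|\tilde b|_{m+1}\ls n^2+\tilde n^2$, and $H^{m+1}$ multiplies $H^{3/2}$.
\end{proof}

\subsection{Trace and Interpolation Estimates}
\begin{lemma}\label{trace}
For $k\ge0$ we have $\nm{f}_{\infty,k+1/2}\ls\nm{f}_{k+1}+\nm{f_z}_k$. When the right side is finite, $f$ is continuous in $z$ with values in $H^{k+1/2}$. Moreover $|(1-S_1)f|_{1/2}\ls\nm{\nb f}_0$, and
\begin{equation}\label{mixed}
\nm{f_z}_k^2\ls\nm{f}_k\big(\nm{f}_k+\nm{f_{zz}}_k\big),\qquad\nm{\nabla f_z}_k^2\ls\nm{\nabla^2f}_k\big(\nm{f}_k+\nm{f_{zz}}_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply the inequalities $\nm{h}_{L^\infty}^2\ls\nm{h}_{L^2}\nm{h}_{H^1}$ and $\nm{h'}_{L^2}^2\ls\nm{h}_{L^2}(\nm{h}_{L^2}+\nm{h''}_{L^2})$ on $(-1,0)$ to each horizontal Fourier mode. Then use the Cauchy--Schwarz inequality in the frequency. Continuity follows by density.
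\end{proof}

\begin{lemma}\label{agmon}
Let $f$ have horizontal mean zero in the periodic case. Then, on $\Sigma$ and on $\Omega$ respectively,
\[
[f]\ls\nm{f}_{H^m}^{1/2}\nm{\nabla f}_{H^{m-1}}^{1/2},\qquad[f]_\infty\ls\nm{f}_*^{3/4}\nm{\nabla f}_{m-1}^{1/4}.
\]
\end{lemma}

\begin{proof}
In the periodic case the first bound follows from Poincar\'e's inequality. On $\mathbb R^d$, split $\int|\hat f|$ at the frequencies $r\le1$ and $1$. This gives
\[
\nm{f}_{L^\infty}\ls r^{1/2}\nm{f}_{L^2}+r^{-1/2}\nm{\nabla f}_{H^{m-1}},
\]
and we optimize in $r$. The second bound follows from the first, since $\nm{f}_{\infty,m}\ls\nm{f}_*$ and $\nm{\nabla f}_{\infty,m-1}^2\ls\nm{\nabla f}_{m-1}\nm{f}_*$.
\end{proof}

\subsection{Transport Estimates}
\begin{lemma}\label{transport}
Let $u$ be bounded and Lipschitz in $x$, and let $h\in H^2(\Sigma)$. Then
\[
\Big|\int_\Sigma Lh\ u\cdot\nabla h\Big|+\Big|\int_\Sigma Lh\,\dv(uh)\Big|\ls\nm{\nabla u}_{L^\infty}|h|_0|Lh|_0 .
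\]
Consequently $|\ip{\dv(u\theta)}{\theta}|\ls\nm{\nabla u}_{L^\infty}\big(\nm{\theta}_0^2+|\theta|_0|L\theta|_0\big)$.
\end{lemma}

\begin{proof}
Integrating by parts,
\[
\int_\Sigma Lh\ u\cdot\nabla h=-\frac12\int_\Sigma\dv u\,\big(gh^2+\sigma|\nabla h|^2\big)+\sigma\int_\Sigma\p_iu_j\,\p_ih\,\p_jh ,
\]
and $g|h|_0^2+\sigma|\nabla h|_0^2\le|h|_0|Lh|_0$. The second integral differs from the first by $\int_\Sigma hLh\dv u$. In the bulk, $\int_\Omega\gamma\theta\dv(u\theta)=\frac12\int_\Omega\gamma\theta^2\dv u$.
\end{proof}

\end{document}
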